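\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,textwidth=16cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
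\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\sSeq}{\mathrm{sSeq}}
\newcommand{\Hopf}{\mathrm{Hopf}}
\newcommand{\Tens}{\mathrm{Tens}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cre}{\mathrm{cr}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A duality between Hopf operads and tensor products of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over the sphere spectrum the existence of a tensor product forces an algebraic structure to be operadic. Precisely, connective Hopf $\infty$-operads are dual to symmetric monoidal monadic functors to spectra whose monad preserves sifted colimits and connective spectra. Without any connectivity assumption, Hopf $\infty$-operads embed fully faithfully into oplax symmetric monoidal monads. The analogous duality over the integers is false, and our proof uses Morava $K$-theory at height one and at all large heights. As applications we classify the left adjoint endofunctors of $\bE_\infty$-rings that preserve connective rings, and show that every connective plethory over the sphere is linear.
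\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Some algebraic structures can be tensored. The tensor product of two representations of a group is again a representation, and the tensor product of two associative algebras is again an associative algebra, while nothing of this kind holds for Lie algebras. For linear structures, Tannaka duality tells us where a tensor product comes from: to lift the tensor product of spectra to the modules over a ring spectrum $H$ is to make $H$ a cocommutative bialgebra.

Heine \cite{Heine} places this in a duality between monads and monadic morphisms, valid in any $(\infty,2)$-category with Eilenberg--Moore objects. For a symmetric monoidal $\infty$-category $\mC$ it gives an equivalence that also covers non-linear structures:
\begin{equation}\label{eq:intro}
\{\text{oplax symmetric monoidal monads on }\mC\}^\op\simeq\{\text{symmetric monoidal monadic functors to }\mC\}.
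\end{equation}
He also constructs many such monads. A Hopf $\infty$-operad $\mO$ is an $\infty$-operad enriched in $\bE_\infty$-coalgebras, and its monad
\[
X\mapsto\bigoplus_{d\ge0}(\mO_d\ot X^{\ot d})_{h\Sigma_d}
\]
is oplax symmetric monoidal \cite[Theorem 1.12]{Heine}. So Hopf $\infty$-operads give rise to tensor products. A Tannaka duality for operads would be the converse: it would recover the Hopf $\infty$-operad from its algebras, and say which tensor products arise in this way.

There are two reasons not to expect a converse. First, in ordinary algebra many structures with a tensor product involve operations that are not multilinear. Examples are Boolean rings, $\delta$-rings and $\lambda$-rings, and derived commutative rings are an example in derived algebra. Second, operads in spectra do not embed fully into monads. There are natural transformations between summands of different arity; those from $X$ to $X^{\ot2}_{h\Sigma_2}$ form the spectrum $\Sigma^{-1}\bS^{t\Sigma_2}$.

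We show that over the sphere spectrum the converse nevertheless holds. A \emph{tensor theory} is a symmetric monoidal $\infty$-category $\mC$ with sifted colimits, together with a conservative symmetric monoidal functor $U\colon\mC\to\Sp$ that preserves sifted colimits and has a left adjoint $F$. It is \emph{connective} if $UF$ preserves connective spectra. No polynomiality, grading or finiteness is assumed.

\begin{theorem}[Theorem \ref{thm:duality}]\label{thm:A}
The functor $\mO\mapsto(\Alg_\mO(\Sp)\to\Sp)$ embeds the opposite of the $\infty$-category of Hopf $\infty$-operads in spectra fully faithfully into the $\infty$-category of tensor theories. It restricts to a duality
\[
\{\text{connective Hopf }\infty\text{-operads}\}^\op\simeq\{\text{connective tensor theories}\}.
\]
\end{theorem}

Both the tensor product and the sphere are needed. The following table records whether every monad that preserves sifted colimits and connective objects comes from an operad (Example \ref{ex:derived}):

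\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Base & Arbitrary monads & Monads with a tensor product of algebras\\ \hline
$\bZ$-modules & no & no\\ \hline
spectra & no & yes\\ \hline
\end{tabular}
\end{center}

In view of (\ref{eq:intro}), Theorem \ref{thm:A} follows from a statement about functors.

\begin{theorem}[Theorems \ref{thm:ff} and \ref{thm:split}]\label{thm:B}
The monoidal functor
\[
\Theta\colon\sSeq(\Coalg(\Sp))\to\Fun^{\ot,\mathrm{oplax}}(\Sp,\Sp),\qquad A\mapsto\bigoplus_{d\geq 0}(A_d\ot(-)^{\ot d})_{h\Sigma_d}
\]
is fully faithful. Every oplax symmetric monoidal endofunctor of $\Sp$ that preserves sifted colimits and connective spectra lies in its essential image.
\end{theorem}

We do not know whether the second assertion holds without connectivity.

A first consequence is that $\bE_\infty$-rings carry every connective structure that can be tensored.

\begin{corollary}[Corollary \ref{cor:initial}]
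The $\infty$-category of $\bE_\infty$-rings is the initial connective tensor theory.
\end{corollary}

As a second application we obtain a theorem of Eilenberg--Watts type for $\bE_\infty$-rings. Its classical counterpart would be a classification of affine ring schemes over $\bZ$, among which the Witt vectors are the basic non-linear example. Over the sphere only linear examples exist.

\begin{theorem}[Theorem \ref{thm:watts}]
Let $W$ be an endofunctor of the $\infty$-category of $\bE_\infty$-rings that has a left adjoint preserving connective rings. Then $W\simeq\Hom(C,-)$ for a connective $\bE_\infty$-coalgebra $C$. In particular, no such functor extends the Witt vectors of length two.
\end{theorem}

Bergman--Hausknecht \cite{BH} and Borger--Wieland \cite{BW} asked whether every plethory over a field of characteristic zero is linear, and Carlson \cite{Carlson} proved this. It fails over $\bZ$ and over $\bF_p$. We prove it over the sphere.

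\begin{theorem}[Theorem \ref{thm:plethory}]
Every connective plethory over the sphere is given by the $\bE_\infty$-rings with an action of a connective cocommutative bialgebra.
\end{theorem}

The substance of the paper is the second assertion of Theorem \ref{thm:B}. Given $T$, we must split it into homogeneous summands. Such summands correspond to idempotents in the ring of maps $T(\bS)\to\bS$, and by connectivity these can be constructed on $\pi_0$. We proceed in three steps.

At height one, a theorem of Bousfield and Kuhn gives the $K(1)$-homology of any functor preserving sifted colimits a grading by degree. The comultiplication turns this grading into $p$-adic idempotents, and forces the corresponding summands of $T$ to be excisive.

Next, an excisive functor is a sum of homogeneous ones at every height $n$, so each summand has Thom classes in $K(n)$-cohomology. The comultiplication of a single element involves only finitely many cells. Letting $n$ grow, we can therefore transfer the Thom classes to mod $p$ homology, where they imply homogeneity.

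Finally, the $p$-adic idempotents turn out to be the coefficients of a polynomial over $\bQ$ that does not depend on $p$. Hence they are integral.

\subsubsection*{Relation to other work}

The relation between Hopf operads, oplax monoidal monads and tensor products of algebras goes back to Moerdijk \cite{Moerdijk} and McCrudden \cite{McCrudden}. We use Heine's $\infty$-categorical version. Gepner--Haugseng--Kock \cite{GHK} identify $\infty$-operads in spaces with analytic monads, where analyticity is a hypothesis on the monad. Here it is a conclusion.

Heuts \cite[\S4]{Heuts} proves that symmetric sequences of $T(n)$-local spectra are equivalent to reduced endofunctors preserving sifted colimits. His proof uses Kuhn's theorems \cite{KuhnTate,Kuhn} and an argument of Lurie. Lemma \ref{lem:grading} is an adaptation of these ideas. Integrally, Heuts--Land \cite[\S3.3]{HL} show that the functor from operads to monads is fully faithful on non-unital operads with nilpotent Euler classes. Blans--Heuts \cite{BlansHeuts} characterize the spectral Lie operad by a monoidal property of its free functor, whereas we consider the forgetful functor. The agreement of Morava $K$-theory of large height with ordinary homology on a finite complex, used in Lemma \ref{lem:height}, is classical \cite{Ravenel}.

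\subsubsection*{Notation and terminology}

We use the language of \cite{HTT,HA} and pass to a larger universe when needed. We write
\begin{itemize}
\item $\Sp$ for spectra, $\bS$ for the sphere spectrum, $\bS_p$ for its $p$-completion, and $S^k=\Sigma^k\bS$;
\item $\mF\subset\Sp$ for the full subcategory of finite sums of copies of $\bS$;
\item $R$ for either $\bS$ or $\bS_p$; tensor products and cohomology of $R$-modules are taken over $R$;
\item $\CAlg$ for $\bE_\infty$-rings, and $\Coalg(\mC)$ for $\bE_\infty$-coalgebras in $\mC$, which we just call coalgebras;
\item $\sSeq(\mC)=\prod_{d\ge0}\mC^{B\Sigma_d}$ for symmetric sequences with the composition product;
\item $\Sym^d(X)=X^{\ot d}_{h\Sigma_d}$ and $\Sym=\bigoplus_{d\ge0}\Sym^d$.
\end{itemize}
A functor is \emph{sifted} if it preserves sifted colimits. A functor $\Sp\to\Mod_R$ is \emph{connective} if it preserves connective objects. An integer $\lambda$ also denotes multiplication by $\lambda$ on any spectrum.

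\section{Oplax symmetric monoidal functors}

\subsection{Excisive functors}

Let $\mD$ be a stable presentable $\infty$-category and $G\colon\Sp\to\mD$ a sifted functor. We write $\cre_dG$ for its $d$-th cross effect, $P_dG$ for its $d$-excisive approximation, and $D_dG$ for the fiber of $P_dG\to P_{d-1}G$, where $P_{-1}G=0$. We use three facts from \cite{Goodwillie} and \cite[\S6.1]{HA}.

\begin{enumerate}
\item[(G1)] The functor $A\mapsto(A\ot(-)^{\ot d})_{h\Sigma_d}$ is an equivalence from $\mD^{B\Sigma_d}$ to sifted $d$-homogeneous functors. The layer $D_dG$ corresponds to the derivative $\partial_dG$, where $\partial_0G=G(0)$ and $\partial_dG=\colim_k\Sigma^{-dk}\cre_dG(S^k,\dots,S^k)$ for $d\geq1$.
\item[(G2)] The mapping spectrum from a $d$-homogeneous functor to a $(d-1)$-excisive functor is zero.
\item[(G3)] If $G$ is $d$-excisive, then $\partial_dG=\cre_dG(\bS,\dots,\bS)$ is a retract of $G(\bS^{\oplus d})$. By induction on $d$, a sifted $d$-excisive functor that vanishes on $\mF$ is zero.
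\end{enumerate}

The following criterion is well known.

\begin{lemma}\label{lem:excisive}
A sifted functor $G$ is $d$-excisive if $\cre_{d+1}G(X,\dots,X)=0$ for every spectrum $X$.
\end{lemma}

\begin{proof}
Every value of $\cre_mG$ with $m>d$ is a retract of some $\cre_{d+1}G(X,\dots,X)$, and so vanishes. Consider a strongly cocartesian $(d+1)$-cube with initial vertex $Y$, and let $W_0,\dots,W_d$ be the fibers of the initial edges. By the bar construction it is the geometric realization of the cubes $J\mapsto Y\oplus\bigoplus_{i\in J}W_i^{\oplus\bullet}$. The total cofiber of $G$ on each of these is a sum of cross effects of order greater than $d$.
\end{proof}

\subsection{Idempotents}

\begin{notation}
Let $\mE_R$ be the $\infty$-category of sifted oplax symmetric monoidal functors $\Sp\to\Mod_R$, and let $\mE=\mE_\bS$. For $T\in\mE_R$ we denote the structure maps by
\[
\Delta\colon T(X\ot Y)\to T(X)\ot T(Y),\qquad\epsilon\colon T(\bS)\to R.
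\]
The functor $T$ preserves coalgebras, so $\Lambda(T):=\pi_0\Map_R(T(\bS),R)$ is a commutative ring whose unit is $\epsilon$. An element $e\in\Lambda(T)$ acts on $T$ by the natural transformation $(e\ot1)\circ\Delta$. For $f\in\pi_0T(\bS)$ we write $e\cdot f$ for this action and $e(f)=\epsilon(e\cdot f)\in\pi_0R$ for the value of $e$ on $f$.
\end{notation}

\begin{remark}\label{rem:day}
The opposite of the $\infty$-category of oplax symmetric monoidal functors $\Sp\to\Mod_R$ consists of the commutative algebras in the Day convolution $\infty$-operad $\Fun(\Sp^\op,\Mod_R^\op)^\ot$ of \cite[\S2.2.6]{HA}. In this $\infty$-operad the multimorphisms from $G_1,\dots,G_r$ to $G$ are the natural transformations
\[
G(X_1\ot\dots\ot X_r)\to G_1(X_1)\ot\dots\ot G_r(X_r).
\]
In particular, $\mE_R$ has small colimits, and they are formed objectwise.
\end{remark}

\begin{lemma}\label{lem:summand}
Let $T\in\mE_R$ and let $e\in\Lambda(T)$ be an idempotent. The inclusion $eT\to T$ of the summand on which $e$ acts as the identity refines to a map in $\mE_R$. For $T'\in\mE_R$ it identifies $\Map(T',eT)$ with the components of $\Map(T',T)$ consisting of the maps $\phi$ with $\phi^*e=1$.
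\end{lemma}

\begin{proof}
In a larger universe, Day convolution makes $\Fun(\Sp^\op,\mathrm{Ind}(\Mod_R^\op))$ a stable presentably symmetric monoidal $\infty$-category. In it, $T$ is a commutative algebra with $\pi_0\Map(\mathbf 1,T)=\Lambda(T)$. The localization $T[e^{-1}]$ has the opposite of the stated universal property. Its underlying object is the summand $eT$, which takes values in $\Mod_R^\op$ and is sifted.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $T\in\mE$. If $\epsilon$ induces zero on $H_*(T(\bS);k)$ for every prime field $k$, then $T=0$.
\end{lemma}

\begin{proof}
By counitality all these homology groups vanish, so $\bZ\ot T(\bS)=0$. The sphere is $\bZ$-local, being connective. Hence $\epsilon$ is null, and so is the identity $(\epsilon\ot1)\circ\Delta$ of every $T(X)$.
\end{proof}

\subsection{Homogeneous functors}

We use the functor of \cite[Theorem 1.12]{Heine} in the following form.

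\begin{construction}\label{con:theta}
The objectwise tensor product makes $\mE$ a symmetric monoidal $\infty$-category compatible with small colimits. The constant functors give a symmetric monoidal functor $\Coalg(\Sp)\to\mE$ that preserves small colimits. Hence $\sSeq(\Coalg(\Sp))$ acts on $\mE$, naturally in this structure, and the action commutes with precomposition. Acting on the identity gives a monoidal functor
\[
\Theta\colon\sSeq(\Coalg(\Sp))\to\mE,\qquad \Theta(A)=\coprod_{d\ge0}\Theta_d(A_d),\qquad\Theta_d(A_d)=\colim_{B\Sigma_d}\,A_d\ot\id^{\ot d}.
\]
The last formula also defines $\Theta_d\colon\Coalg(\Mod_R)^{B\Sigma_d}\to\mE_R$.
\end{construction}

We call an object of $\mE_R$ $d$-homogeneous or $d$-excisive if its underlying functor is so.

\begin{proposition}\label{prop:homog}
The functor $\Theta_d\colon\Coalg(\Mod_R)^{B\Sigma_d}\to\mE_R$ is fully faithful. Its essential image consists of the $d$-homogeneous objects.
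\end{proposition}

\begin{proof}
The functor $(A,X)\mapsto(A\ot X^{\ot d})_{h\Sigma_d}$ on $\Mod_R^{B\Sigma_d}\times\Sp$ is oplax symmetric monoidal. Indeed, it is a symmetric monoidal functor followed by $(-)_{h\Sigma_d}$, which is left adjoint to the symmetric monoidal constant diagram functor. So it defines a map of $\infty$-operads from $(\Mod_R^{B\Sigma_d})^\op$ to the Day convolution $\infty$-operad. On commutative algebras this map induces $\Theta_d$. By (G1) its essential image consists of the sifted $d$-homogeneous functors. It remains to compare multimorphisms, that is, to see that the map
\[
\Map_{\Sigma_d}\Big(A,\bigotimes_{i=1}^rB_i\Big)\to\Nat\Big(\big(A\ot(X_1\ot\dots\ot X_r)^{\ot d}\big)_{h\Sigma_d},\ \bigotimes_{i=1}^r(B_i\ot X_i^{\ot d})_{h\Sigma_d}\Big)
\]
is an equivalence. For $r=0$ this is the universal property of $A_{h\Sigma_d}$. For $r\ge1$ we apply (G1) in each variable, which embeds $\Mod_R^{B\Sigma_d^r}$ fully faithfully into $\Fun(\Sp^r,\Mod_R)$. The two functors on the right correspond to the induction of $A$ along the diagonal $\Sigma_d\to\Sigma_d^r$ and to the external tensor product of the $B_i$. The map in question is then the adjunction between induction and restriction.
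\end{proof}

\begin{lemma}\label{lem:top}
If $T\in\mE_R$ is $d$-excisive, then $D_dT\to T$ refines to a map in $\mE_R$.
\end{lemma}

\begin{proof}
Let $G$ be $d$-homogeneous and let $G_1,\dots,G_r$ be $d$-excisive. The cofiber of $\bigotimes_iD_dG_i(X_i)\to\bigotimes_iG_i(X_i)$ is a finite extension of functors, each $(d-1)$-excisive in one of the variables. By (G2) the mapping spectrum from $G(X_1\ot\dots\ot X_r)$ to this cofiber is zero. Thus in the Day convolution $\infty$-operad, $D_d$ is an operadic left adjoint to the inclusion of the $d$-homogeneous functors into the $d$-excisive ones. It induces an adjunction on commutative algebras, whose unit at $T$ is the desired map.
\end{proof}

\begin{construction}\label{con:thom}
Let $T\in\mE_R$ and let $E$ be an associative $R$-algebra with a ring map $MU\to E$. For $u\in E^*(T(X))$ and $v\in E^*(T(Y))$ let $uv=\Delta^*(u\times v)\in E^*(T(X\ot Y))$.

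The spectra $\Sym^d(S^{2})$ and $\Sym^d(S^{-2})$ are the Thom spectra over $B\Sigma_d$ of the complex permutation representation and of its negative. Their Thom classes in $MU$-cohomology have product $1\in MU^0(B\Sigma_d)$. So every map $T\to R\ot\Sym^d$ in $\mE_R$ gives classes
\[
u\in E^{2d}(T(S^2)),\qquad v\in E^{-2d}(T(S^{-2})),\qquad uv=1\in E^0(T(\bS)).
\]
By Proposition \ref{prop:homog} every $d$-homogeneous $T$ has such a map, since $R\ot\Sym^d$ is the value of $\Theta_d$ on the final object.
\end{construction}

\subsection{An embedding of symmetric sequences}

\begin{lemma}\label{lem:degree}
Let $T\to T'$ be a map in $\mE$, where $T$ is $d$-homogeneous and $T'$ is $c$-homogeneous. If $c\ne d$, then $T=0$.
\end{lemma}

\begin{proof}
Let $k$ be a prime field. Since $T$ maps to $\Sym^d$ and to $\Sym^c$, Construction \ref{con:thom} gives classes $u_d,v_d,u_c,v_c$ in $k$-cohomology with $u_dv_d=u_cv_c=1$. So $x=u_dv_c\in H^{2(d-c)}(T(\bS);k)$ is invertible, with inverse $u_cv_d$. For $f\in H_*(T(\bS);k)$ the element $\Delta f$ is a finite sum of tensors. As $x$ has nonzero degree, $(x^j\ot1)\Delta f=0$ for large $j$. Since $x^j$ is invertible, $f=0$. Now apply Lemma \ref{lem:vanish}.
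\end{proof}

\begin{theorem}\label{thm:ff}
The functor $\Theta\colon\sSeq(\Coalg(\Sp))\to\mE$ is fully faithful.
\end{theorem}

\begin{proof}
Let $B$ be a symmetric sequence of coalgebras and let $T\in\mE$ be $d$-homogeneous. By Proposition \ref{prop:homog} it suffices to show that $\Map(T,\Theta_d(B_d))\to\Map(T,\Theta(B))$ is an equivalence.

The ring $\Lambda(\Theta(B))$ is the product of the rings $\Lambda(\Theta_c(B_c))$. Let $e_c$ be the corresponding idempotents. By Lemma \ref{lem:summand} we have $e_c\Theta(B)\simeq\Theta_c(B_c)$, and it suffices to show that $\phi^*e_d=1$ for every $\phi\colon T\to\Theta(B)$.

For $c\ne d$ the $d$-homogeneous object $(\phi^*e_c)T$ maps to $\Theta_c(B_c)$. So it is zero by Lemma \ref{lem:degree}, and $\phi^*e_c=0$. Let $T''=(1-\phi^*e_d)T$. Then every $\phi^*e_c$, including $\phi^*e_d$, restricts to zero on $T''$. On any homology class of $T''(\bS)$ the counit is a finite sum of the $\phi^*e_c$, because homology commutes with direct sums. Hence $T''=0$ by Lemma \ref{lem:vanish}.
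\end{proof}

\section{A splitting theorem for oplax symmetric monoidal functors}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:split}
Every connective $T\in\mE$ is equivalent to $\Theta(A)$ for a symmetric sequence $A$ of connective coalgebras.
\end{theorem}

In the first two subsections we fix a prime $p$ and work over $R=\bS_p$. We view the Morava $K$-theory $K(n)$, for $n\geq1$, as an associative $\bS_p$-algebra. The map $\bS\to\bS_p$ is a $K(n)$-equivalence, so a tensor product with a $K(n)$-module can be formed over either ring.

\subsection{The grading of Morava $K$-theory}

We rely on the following results of Bousfield and Kuhn; see \cite[\S2.3, \S2.5]{Kuhn} and \cite{Bousfield}.

\begin{theorem}[Bousfield, Kuhn]\label{thm:BK}\leavevmode
\begin{enumerate}
\item For every $n\ge1$ the counit $L_{K(n)}\Sigma^\infty\Omega^\infty X\to L_{K(n)}X$ has a section that is natural in the spectrum $X$.
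\item There is an equivalence $L_{K(1)}\Sym(X)\simeq L_{K(1)}\Sigma^\infty_+\Omega^\infty X$ that is natural in the $2$-connected spectrum $X$.
\end{enumerate}
\end{theorem}

\begin{notation}
Let $\mA^n_d\subset\Fun(\mF,\LMod_{K(n)})$ be the localizing subcategory generated by the functor $E_d(X)=K(n)\ot X^{\ot d}$. Let $\mA^n$ be the localizing subcategory generated by all $E_d$ for $d\ge0$. We say that a functor defined on $\Sp$ belongs to one of these subcategories if its restriction to $\mF$ does.
\end{notation}

The cross effect $\cre_{d+1}$ vanishes on $\mA^n_d$, because it preserves colimits and vanishes on $E_d$.

\begin{lemma}\label{lem:grading}
Let $n\ge1$ and let $G\colon\Sp\to\LMod_{K(n)}$ be a sifted functor.
\begin{enumerate}
\item The direct sum functor $\prod_{d\ge0}\mA^n_d\to\mA^n$ is an equivalence.
\item If $G$ is $d$-homogeneous, it belongs to $\mA^n_d$. If $G$ is $d$-excisive, it belongs to $\prod_{c\le d}\mA^n_c$.
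\item If $n=1$, then $G$ belongs to $\mA^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The functors $Q_m(X)=K(n)\ot\Sigma^\infty_+\Omega^\infty(X^{\oplus m})$ for $m\ge0$ are free on the functors corepresented by the objects of $\mF$. So they are compact generators of $\Fun(\mF,\LMod_{K(n)})$. Taking tensor powers in Theorem \ref{thm:BK} (1) shows that $E_d$ is a retract of $Q_d$, hence compact. It therefore suffices to see that for $c<d$ the mapping spectra between $E_c$ and $E_d$ vanish in both directions.

The functor $E_d$ is the restriction of $K(n)\ot X_1\ot\dots\ot X_d$ along the diagonal $\mF\to\mF^d$, which is both left and right adjoint to the direct sum. So we have to consider the mapping spectra between $K(n)\ot X_1\ot\dots\ot X_d$ and $E_c(X_1\oplus\dots\oplus X_d)$. The first functor vanishes if any variable is zero. The second is a finite sum of functors, each independent of some variable. Since $\mF$ has a zero object, these mapping spectra vanish.

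(2): This follows from (G1) and the Goodwillie tower.

(3): Sifted functors on connective spectra are equivalent to functors on $\mF$ \cite[Proposition 5.5.8.15]{HTT}. The sifted extension of $Q_m$ is given by the same formula, since $\Omega^\infty$ preserves sifted colimits of connective spectra \cite[Proposition 1.4.3.9]{HA}. So on connective spectra, $G\circ\Sigma^{-3}$ lies in the localizing subcategory generated by the $Q_m$. Precomposing with $\Sigma^3$, we find that $G|_\mF$ lies in the localizing subcategory generated by the functors $Q_m\circ\Sigma^3$. By Theorem \ref{thm:BK} (2),
\[
Q_m(\Sigma^3X)\simeq\bigoplus_{d\ge0}K(1)\ot\Sym^d(\Sigma^3X^{\oplus m}),
\]
and the $d$-th summand belongs to $\mA^1_d$ by (2).
\end{proof}

For an oplax symmetric monoidal functor, this grading comes from a decomposition of the functor itself.

\begin{proposition}\label{prop:idem}
Let $T\in\mE_{\bS_p}$ be connective and let $n\ge1$. Suppose that $K(n)\ot T$ belongs to $\mA^n$. Then there are orthogonal idempotents $e_d\in\Lambda(T)$, for $d\geq0$, with the following properties.
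\begin{enumerate}
\item For every $f\in\pi_0T(\bS)$ we have $\epsilon(f)=\sum_de_d(f)$, where the sum converges in $\bZ_p$.
\item The functor $K(n)\ot e_dT$ belongs to $\mA^n_d$.
\item The functor $e_dT$ is $d$-excisive.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bar T=K(n)\ot T|_\mF=\bigoplus_d\bar T_d$ as in Lemma \ref{lem:grading} (1). Let $q_d$ be the projector onto $\bar T_d$, and let $\epsilon_d=\epsilon\circ q_d\colon\bar T(\bS)\to K(n)$. For fixed $Y\in\mF$,
\[
\Delta\colon\bar T(-\ot Y)\to\bar T(-)\ot T(Y)
\]
is a map in $\mA^n$. The degree $d$ parts of its source and target are $\bar T_d(-\ot Y)$ and $\bar T_d(-)\ot T(Y)$. So $\Delta\circ q_d\simeq(q_d\ot1)\circ\Delta$. Evaluating at $\bS$ and applying the counit gives
\begin{equation}\label{eq:proj}
q_d\simeq(\epsilon_d\ot1)\circ\Delta\colon\bar T(Y)\to\bar T(Y).
\end{equation}
Let $\bar e_d\colon\pi_0T(\bS)\to\pi_0K(n)=\bF_p$ be the composite of $\epsilon_d$ with the Hurewicz map. By connectivity $\pi_0T(\bS)$ is a coalgebra over $\bZ_p$. By (\ref{eq:proj}) the convolution product $\bar e_d\bar e_c$ is induced by $\epsilon_c\circ q_d$. So the $\bar e_d$ are orthogonal idempotents. By Lemma \ref{lem:lift} they lift uniquely to orthogonal idempotents $e_d\in\Lambda(T)$.

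(1): On each element of $\pi_0T(\bS)$ almost all $\bar e_d$ vanish, and their sum is $\epsilon$ modulo $p$. Applying this to the first factor of $\Delta f$ shows that $\pi_0T(\bS)$ is the sum of $p\,\pi_0T(\bS)$ and the submodules $e_d\cdot\pi_0T(\bS)$. By iteration the same holds with $p^j$ in place of $p$, which gives (1).

(2): The construction of the $\bar e_c$ is natural in $T$. So the $\bar e_c$ belonging to $e_dT$ vanish for $c\ne d$. It thus suffices to prove, for any $T$ as in the statement, that $\bar e_c=0$ implies $\bar T_c=0$.

Choose a map from a sum of copies of $\bS_p$ to $T(\bS)$ that is surjective on $\pi_0$, and let $N$ be its cofiber. Then $N$ is $1$-connective, and $\epsilon_c$ factors through $K(n)\ot N$. By (\ref{eq:proj}), for every $j\geq1$ the projector $q_c\simeq q_c^j$ factors through the map induced by the iterated comultiplication
\[
T(Y)\to N^{\ot j}\ot T(Y).
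\]
The target is $j$-connective. Any class in $K(n)_*T(Y)$ comes from a finite spectrum, whose map to this target is null for large $j$. So $q_c$ is zero on homotopy groups, and $\bar T_c=0$.

(3): Let $G=e_dT$. Let $I$ be a set with $d+1$ elements and $Y=\bS^{\oplus I}$, a coalgebra with diagonal $\delta\colon Y\to Y\ot Y$. For $J\subset I$ let $\chi_J\colon Y\to\bS$ be the characteristic function of $J$. Then $r_J=(\chi_J\ot1)\circ\delta$ is the projector onto $\bS^{\oplus J}$. The maps $\gamma_J=\epsilon\circ G(\chi_J)$ lie in the convolution ring $\pi_0\Map(G(Y),\bS_p)$ and satisfy $\gamma_J\gamma_{J'}=\gamma_{J\cap J'}$ and $\gamma_I=1$. Hence
\[
\gamma=\sum_{J\subset I}(-1)^{|I\setminus J|}\gamma_J=\prod_{i\in I}(1-\gamma_{I\setminus\{i\}})
\]
is an idempotent. For any spectrum $X$ the projector of $G(Y\ot X)$ onto $\cre_{d+1}G(X,\dots,X)$ is
\begin{equation}\label{eq:cross}
\sum_{J\subset I}(-1)^{|I\setminus J|}G(r_J\ot X)\simeq(\gamma\ot1)\circ\Delta\circ G(\delta\ot X).
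\end{equation}
Since $\chi_J=\chi_I\circ r_J$, the map $\gamma$ factors through $\cre_{d+1}G(\bS,\dots,\bS)$. This module is $K(n)$-acyclic by (2). So $\gamma=0$ by Lemma \ref{lem:lift}. By (\ref{eq:cross}) and Lemma \ref{lem:excisive}, $G$ is $d$-excisive.
\end{proof}

\subsection{The splitting at a prime}

\begin{proposition}\label{prop:prime}
Let $T\in\mE_{\bS_p}$ be connective. There are orthogonal idempotents $e_d\in\Lambda(T)$ such that $e_dT$ is $d$-excisive, $\bF_p\ot e_dT$ is $d$-homogeneous, and
\begin{equation}\label{eq:series}
\epsilon(T(\lambda)f)=\sum_{d\ge0}e_d(f)\,\lambda^d\qquad\text{for all }f\in\pi_0T(\bS)\text{ and }\lambda\in\bZ,
\end{equation}
where $e_d(f)$ tends to zero in $\bZ_p$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:grading} (3) we can apply Proposition \ref{prop:idem} with $n=1$. Let $e_d$ be the resulting idempotents. Fix $d$ and put $G=e_dT$. It is connective and $d$-excisive.

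\smallskip
\emph{Step 1: for every $n\ge1$ the functor $K(n)\ot G$ belongs to $\mA^n_d$.} By Lemma \ref{lem:grading} (2) we can apply Proposition \ref{prop:idem} to $G$ at height $n$. Let $e'_c\in\Lambda(G)$ be the resulting idempotents.

If $c>d$, then $K(n)\ot e'_cG$ belongs to $\mA^n_c$ and is $d$-excisive. So it vanishes on $\mF$ by Lemma \ref{lem:grading}. If $c<d$, then $K(1)\ot e'_cG$ belongs to $\mA^1_d$ and is $c$-excisive, so it too vanishes on $\mF$. In both cases $e'_c=0$ by Lemma \ref{lem:lift}, since $e'_c$ factors through $e'_cG(\bS)$. By Proposition \ref{prop:idem} (1) and Lemma \ref{lem:lift} we get $e'_d=1$. The claim now follows from Proposition \ref{prop:idem} (2).

\smallskip
\emph{Step 2: Thom classes.} The functor $K(n)\ot P_{d-1}G$ is $(d-1)$-excisive. It is also the cofiber of the map $K(n)\ot D_dG\to K(n)\ot G$, which lies in $\mA^n_d$. So it vanishes on $\mF$, and by (G3) on all spectra. Thus $D_dG\to G$ is a $K(n)$-equivalence, and it is a map in $\mE_{\bS_p}$ by Lemma \ref{lem:top}. Construction \ref{con:thom} applied to $D_dG$ therefore gives, for every $n\geq1$, classes
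\[
u\in K(n)^{2d}(G(S^2)),\qquad v\in K(n)^{-2d}(G(S^{-2})),\qquad uv=1\in K(n)^0(G(\bS)).
\]
For $f\in\pi_0G(\bS)$, the value of $u\times v$ on $\Delta f\in\pi_0(G(S^2)\ot G(S^{-2}))$ is thus $\epsilon(f)$ modulo $p$.

\smallskip
\emph{Step 3: $\bF_p\ot G$ is $d$-homogeneous.} Write $h_j(X)=\pi_j(\bF_p\ot G(X))$. Then $h_0(\bS)=\pi_0G(\bS)/p$. Let
\[
\Delta'\colon h_0(\bS)\to h_{2d}(S^2)\ot h_{-2d}(S^{-2})
\]
be the indicated component of $\Delta$. By Step 2 and Lemma \ref{lem:height}, if $\epsilon(f)\ne0$ in $\bF_p$, then $\Delta'f\ne0$. So $\epsilon=w\circ\Delta'$ for some linear form $w$. For any spectrum $X$ consider the composite
\begin{align*}
h_j(S^2\ot X)&\to h_{2d}(S^2)\ot h_{j-2d}(X)\\
&\to h_{2d}(S^2)\ot h_{-2d}(S^{-2})\ot h_j(S^2\ot X)\xrightarrow{\,w\ot1\,}h_j(S^2\ot X).
\end{align*}
The first two maps are components of $\Delta$, where we identify $X$ with $S^{-2}\ot S^2\ot X$. By coassociativity and counitality the composite is the identity. So $h_{j-2d}(X)=0$ implies $h_j(\Sigma^2X)=0$.

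By induction, $\bF_p\ot G(\Sigma^{2k}X)$ is $2dk$-connective for all connective $X$ and $k\geq0$. If $d>0$, taking $X=0$ gives $\bF_p\ot G(0)=0$. For $0<c<d$ the formula in (G1) exhibits $\partial_c(\bF_p\ot G)$ as a sequential colimit of $2(d-c)k$-connective spectra, so it vanishes. Hence $\bF_p\ot G$ is $d$-homogeneous.

\smallskip
\emph{Step 4: the formula.} By (G3) the module $A=\partial_dG$ is connective. By Step 3 the map $A_{h\Sigma_d}=D_dG(\bS)\to G(\bS)$ is an equivalence on mod $p$ homology. So its cokernel on $\pi_0$ is $p$-divisible, and a linear map $\pi_0G(\bS)\to\bZ_p$ is determined by its restriction to $\pi_0(A_{h\Sigma_d})$. The latter is a quotient of $\pi_0(A\ot\bS^{\ot d})$, on which $\lambda$ acts by $\lambda^d$. Hence $\epsilon\circ G(\lambda)=\lambda^d\epsilon$ on $\pi_0G(\bS)$, which says that $e_d(T(\lambda)f)=\lambda^de_d(f)$. Summing over $d$ and using Proposition \ref{prop:idem} (1) gives (\ref{eq:series}).
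\end{proof}

\subsection{The integral splitting}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $C=\pi_0T(\bS)$. By Lemma \ref{lem:poly} there are homomorphisms $a_d\colon C\to\bQ$, almost all zero on any given element, such that
\[
\epsilon(T(\lambda)f)=\sum_{d\ge0}a_d(f)\,\lambda^d\qquad\text{for all }f\in C\text{ and }\lambda\in\bZ.
\]
Let $p$ be a prime and apply Proposition \ref{prop:prime} to $\bS_p\ot T$. By Strassmann's theorem, a nonzero power series over $\bQ_p$ whose coefficients tend to zero has only finitely many zeros in $\bZ_p$. Comparing with (\ref{eq:series}) gives $a_d(f)=e_d(f)\in\bZ_p$. As this holds for every $p$, the $a_d$ take values in $\bZ$ and are orthogonal idempotents for the convolution product.

By Lemma \ref{lem:lift} they lift to orthogonal idempotents $a_d\in\Lambda(T)$, which map to the $e_d$ at every prime. Put $T_d=a_dT\in\mE$.

\smallskip
\emph{The functor $T_d$ is $d$-homogeneous.} For every $p$ the functor $\bS_p\ot T_d$ is $d$-excisive. The functors $\bS_p\ot-$ are jointly conservative, so $T_d$ is $d$-excisive. Let $P=P_{d-1}T_d$. We know that $\bF_p\ot P=0$ for every $p$.

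For every spectrum $X$ the self-map $T_d(2)$ of $T_d(X)$ is the action of $\epsilon\circ T_d(2)\in\Lambda(T_d)$. The image of this element in $H^0(T_d(\bS);\bQ)=\Hom(\pi_0T_d(\bS),\bQ)$ is $2^d\epsilon$. So $2$ acts on $H_*(T_dX;\bQ)$ by $2^d$. It acts on $H_*(D_cT_dX;\bQ)$ by $2^c$. These eigenvalues are distinct for distinct $c$, so the spectral sequence of the finite Goodwillie tower degenerates and $\bQ\ot D_cT_d=0$ for $c<d$. Thus $\bQ\ot P=0$, and hence $\bZ\ot P=0$.

By (G3) the functor $D_dT_d$ is connective, so $P$ is connective. By the Hurewicz theorem $P$ vanishes on $\mF$, and by (G3) it is zero.

\smallskip
\emph{The map $\coprod_dT_d\to T$ is an equivalence.} Let $k$ be a prime field. On each element of $H_0(T(\bS);k)=C\ot k$ almost all $a_d$ vanish, and their sum is $\epsilon$. Applying this to the first factor of the comultiplication gives $H_*(T(\bS);k)=\bigoplus_dH_*(T_d(\bS);k)$. By connectivity, $T(\bS)\simeq\bigoplus_dT_d(\bS)$.

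Now let $X$ be any spectrum and $x\in\pi_*T(X)$. Then $\Delta x$ lies in $\bigoplus_d\pi_*(T_d(\bS)\ot T(X))$. Applying $\epsilon\ot1$ writes $x$ as a finite sum of the elements $a_d\cdot x$. Since the $a_d$ are orthogonal, $\pi_*T(X)=\bigoplus_d\pi_*T_d(X)$.

\smallskip
By Proposition \ref{prop:homog} we have $T_d\simeq\Theta_d(A_d)$ for a coalgebra $A_d$ with $\Sigma_d$-action. By (G3), $A_d$ is a retract of $T(\bS^{\oplus d})$, and so is connective.
\end{proof}

\section{A duality between Hopf $\infty$-operads and tensor theories}

\subsection{A classification of tensor theories}

\begin{definition}
A \emph{tensor theory} is a conservative symmetric monoidal functor $U\colon\mC\to\Sp$ such that $\mC$ has sifted colimits, $U$ preserves them, and $U$ has a left adjoint $F$. It is \emph{connective} if $UF$ is connective. Let $\Tens$ be the $\infty$-category of tensor theories and symmetric monoidal functors over $\Sp$.
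\end{definition}

\begin{definition}
Let $\Hopf(\Sp)=\Alg(\sSeq(\Coalg(\Sp)))$ be the $\infty$-category of \emph{Hopf $\infty$-operads}. A Hopf $\infty$-operad $\mO$ is \emph{connective} if every spectrum $\mO_d$ is connective. We write $\Alg_\mO(\Sp)$ for the algebras over the monad $\Theta(\mO)$.
\end{definition}

Let $\mK$ be the $(\infty,2)$-category of symmetric monoidal $\infty$-categories and oplax symmetric monoidal functors. We use two results of Heine.
\begin{enumerate}
\item[(H1)] The $(\infty,2)$-category $\mK$ has Eilenberg--Moore objects. The Eilenberg--Moore object of a monad $T$ on $\mC$ is the forgetful functor $\LMod_T(\mC)\to\mC$, which is symmetric monoidal \cite[Theorem 1.11, \S5.1]{Heine}.
\item[(H2)] In an $(\infty,2)$-category with Eilenberg--Moore objects, forming them gives an equivalence from the opposite of the $\infty$-category of monads on an object $X$ to the $\infty$-category of monadic morphisms over $X$ \cite[Corollary 1.2]{Heine}.
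\end{enumerate}

\begin{lemma}\label{lem:monads}
The functor $T\mapsto\LMod_T(\Sp)$ is an equivalence $\Alg(\mE)^\op\simeq\Tens$.
\end{lemma}

\begin{proof}
For a sifted monad $T$ the forgetful functor creates sifted colimits, so by (H1) it is a tensor theory. An oplax symmetric monoidal functor over $\Sp$ between tensor theories is symmetric monoidal, because the functors to $\Sp$ are conservative and symmetric monoidal. So the functor is fully faithful by (H2).

Let $U\colon\mC\to\Sp$ be a tensor theory. By the dual of \cite[Corollary 7.3.2.7]{HA} the adjunction between $F$ and $U$ lifts to $\mK$, and its monad $T=UF$ is sifted. The comparison map $\mC\to\LMod_T(\Sp)$ in $\mK$ is symmetric monoidal by the previous paragraph. It is an equivalence by the monadicity theorem \cite[Theorem 4.7.3.5]{HA}.
\end{proof}

\begin{theorem}\label{thm:duality}
The functor
\[
\Hopf(\Sp)^\op\to\Tens,\qquad\mO\mapsto\Alg_\mO(\Sp)
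\]
is fully faithful. It restricts to a duality between connective Hopf $\infty$-operads and connective tensor theories. The Hopf $\infty$-operad of a connective tensor theory has $\mO_d\simeq\partial_d(UF)$.
\end{theorem}

\begin{proof}
The monoidal functor $\Theta$ is fully faithful by Theorem \ref{thm:ff}. So it identifies $\Hopf(\Sp)$ with the full subcategory of algebras in $\mE$ whose underlying object is in the image of $\Theta$. The functor $\Theta(A)$ is connective if and only if all $A_d\simeq\partial_d\Theta(A)$ are connective, by (G3). We conclude by Theorem \ref{thm:split} and Lemma \ref{lem:monads}.
\end{proof}

\begin{corollary}\label{cor:initial}
For every connective tensor theory $\mC$, the space of symmetric monoidal functors $\CAlg\to\mC$ over $\Sp$ is contractible.
\end{corollary}

\begin{proof}
The forgetful functor $\CAlg\to\Sp$ is a connective tensor theory whose monad has underlying functor $\Sym$. So its Hopf $\infty$-operad has $\mO_d\simeq\bS$ as a spectrum for every $d$. The counit of any coalgebra structure on $\bS$ is an equivalence, so $\mO_d$ is the final coalgebra. Hence $\mO$ is the final Hopf $\infty$-operad.
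\end{proof}

\subsection{Ring schemes and plethories over the sphere}

From now on $F\colon\Sp\rightleftarrows\CAlg:\!U$ is the free-forgetful adjunction, viewed in $\mK$. The tensor product of $\CAlg$ is the coproduct. For a coalgebra $C$ and an $\bE_\infty$-ring $B$, the mapping spectrum $\Hom(C,B)$ is an $\bE_\infty$-ring under convolution.

\begin{theorem}\label{thm:watts}
Let $W\colon\CAlg\to\CAlg$ be a functor with a left adjoint $L$ that preserves connective rings. Then $W\simeq\Hom(C,-)$ for a connective coalgebra $C$ with underlying spectrum $\partial_1(ULF)$.
\end{theorem}

\begin{proof}
The functor $L$ preserves coproducts and so is symmetric monoidal. Hence $T=ULF$ is a connective object of $\mE$, and $T\simeq\Theta(A)$ by Theorem \ref{thm:split}. Let $C=A_1$. The inclusion $C\ot-\to ULF$ is adjoint to an oplax symmetric monoidal transformation
\begin{equation}\label{eq:alpha}
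\alpha\colon F(C\ot-)\to LF.
\end{equation}

We show that $\alpha$ is an equivalence. The source and target of $U\alpha$ lie in the image of $\Theta$. By Theorem \ref{thm:ff}, $U\alpha$ comes from a map of symmetric sequences, so it suffices to check that it is an equivalence on derivatives. Both sides of (\ref{eq:alpha}) preserve finite coproducts. For any such functor $G\colon\Sp\to\CAlg$ there are natural equivalences
\[
UG(0)\simeq\bS,\qquad\cre_d(UG)(X_1,\dots,X_d)\simeq\bigotimes_{i=1}^d\cre_1(UG)(X_i),
\]
and therefore $\partial_d(UG)\simeq\partial_1(UG)^{\ot d}$. By construction $\partial_1(U\alpha)$ is the identity of $C$. So $\alpha$ is an equivalence.

Passing to right adjoints turns oplax into lax symmetric monoidal functors \cite{HHLN}. We obtain an equivalence $UW\simeq\Hom(C,U-)$ of lax symmetric monoidal functors $\CAlg\to\Sp$. Now take commutative algebras on both sides and use $\CAlg(\CAlg)\simeq\CAlg$.
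\end{proof}

\begin{remark}
The counit of $C$ gives a natural ring map $B\to W(B)$. So $W(\bF_p)$ is an $\bF_p$-algebra and cannot be $\bZ/p^2$. Thus the Witt vectors of length two do not extend to a functor as in Theorem \ref{thm:watts}. In contrast, they do extend to all derived commutative rings over $\bZ$ \cite[\S7]{AHKN}.
\end{remark}

A classical plethory can be described by the forgetful functor from the rings on which it acts \cite{BW}. We take this description as a definition.

\begin{definition}
A \emph{plethory over the sphere} is a conservative functor $V\colon\mP\to\CAlg$ from a presentable $\infty$-category that preserves small limits and colimits. It is \emph{connective} if its monad on $\CAlg$ preserves connective rings.
\end{definition}

\begin{theorem}\label{thm:plethory}
Let $V\colon\mP\to\CAlg$ be a connective plethory over the sphere. There is a connective cocommutative bialgebra $H$ in spectra and an equivalence $\mP\simeq\CAlg(\LMod_H)$ over $\CAlg$.
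\end{theorem}

\begin{proof}
With the cocartesian structure on $\mP$, the functor $UV$ is a connective tensor theory. By Theorem \ref{thm:duality} we have $\mP\simeq\Alg_\mO(\Sp)$ for a connective Hopf $\infty$-operad $\mO$.

The inclusion of the symmetric sequences concentrated in arity one is monoidal, with right adjoint $A\mapsto A_1$. So $H=\mO_1$ is a cocommutative bialgebra, and $H\to\mO$ is a map of Hopf $\infty$-operads. Restriction along it is a symmetric monoidal functor $\mP\to\LMod_H$ over $\Sp$. Taking commutative algebras gives a functor
\[
\mP\simeq\CAlg(\mP)\to\CAlg(\LMod_H)
\]
over $\CAlg$. Both sides are monadic over $\Sp$, and the free object of the target on $X$ has underlying ring $F(H\ot X)$. The induced map on free objects is the map (\ref{eq:alpha}) for $L$ the monad of $V$, which preserves colimits and so is a left adjoint. That map is an equivalence, so the functor is an equivalence by \cite[Corollary 4.7.3.16]{HA}.
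\end{proof}

\subsection{Counterexamples}

We close with two examples that explain the hypotheses.

\begin{example}\label{ex:derived}
Derived commutative rings are the algebras over a connective sifted monad $\mathrm{LSym}$ on $\Mod_\bZ$, and their forgetful functor is symmetric monoidal \cite[\S4.2]{Raksit}. On free abelian groups $\mathrm{LSym}$ is the ordinary symmetric algebra.

Suppose that $\mathrm{LSym}$, or the monad $\mathrm{LSym}(\bZ\ot-)$ on $\Sp$, had the form $\bigoplus_d(A_d\ot(-)^{\ot d})_{h\Sigma_d}$. Then $A_2$ would be a retract of $\bZ[x,y]$, of rank one by rationalization. So $A_2\simeq\bZ$, and $(A_2)_{h\Sigma_2}$ would not be discrete. But $(A_2)_{h\Sigma_2}$ would be a retract of $\bZ[x]$, a contradiction. Hence Theorem \ref{thm:duality} fails over $\bZ$, and over $\bS$ not every connective sifted monad is operadic.
\end{example}

\begin{example}
Theorem \ref{thm:split} uses that the functor is defined on non-connective spectra. The functor $Y\mapsto\Sigma^\infty_+(\pi_0(Y)/p)$ on $\mF$ is lax symmetric monoidal and takes values in $\mF$. Dualizing gives an oplax symmetric monoidal endofunctor $T$ of $\mF$ with $T(\bS)=\bS^{\bF_p}$. For $f\colon\bF_p\to\bZ$ the function $\lambda\mapsto\epsilon(T(\lambda)f)=f(\lambda)$ is periodic, so $T$ is not a sum of homogeneous functors.
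\end{example}

\appendix

\section{Idempotents of connective coalgebras}

\begin{lemma}\label{lem:lift}
Let $C$ be a connective coalgebra in $\Mod_R$. Let $k=\bZ$ if $R=\bS$, and $k=\bF_p$ if $R=\bS_p$. The ring map
\[
\pi_0\Map_R(C,R)\to\Hom_{\pi_0R}(\pi_0C,k)
\]
is bijective on idempotents. If $R=\bS_p$, an idempotent $C\to\bS_p$ that factors through a $K(n)$-acyclic module for some $n\geq1$ is zero.
\end{lemma}

\begin{proof}
The space of $\bE_\infty$-ring maps from the \'etale algebra $\bS\times\bS$ to an $\bE_\infty$-ring is the set of idempotents in $\pi_0$ \cite[\S7.5]{HA}. So the functor $\mathrm{Id}$ that sends a commutative $R$-algebra $B$ to the set of idempotents of $\pi_0\Hom_R(C,B)$ preserves limits.

The functor $\mathrm{Id}$ inverts the projection of a trivial square-zero extension, since this induces a surjection of convolution rings with square-zero kernel. An arbitrary square-zero extension of $B$ is a pullback of two sections of a trivial one, so $\mathrm{Id}$ inverts it too. The ring $R$ is obtained from $k$ by square-zero extensions and sequential limits: use the Postnikov tower \cite[Corollary 7.4.1.28]{HA} and the rings $\bZ/p^j$. Finally $\pi_0\Hom_R(C,k)=\Hom_{\pi_0R}(\pi_0C,k)$ by connectivity.

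For the last claim, the composite $C\to\bS_p\to K(n)$ is null. So the idempotent vanishes on $\pi_0C$ modulo $p$, and is zero by the first claim.
\end{proof}

\section{Morava $K$-theory of large height}

\begin{lemma}\label{lem:height}
Let $M$ and $N$ be $\bS_p$-modules, $a\in\bZ$ and $g\in\pi_0(M\ot N)$. Suppose that for infinitely many $n$ there are $u\in K(n)^a(M)$ and $v\in K(n)^{-a}(N)$ such that $u\times v$ is nonzero on $g$. Then the Hurewicz image of $g$ has a nonzero component in $H_a(M;\bF_p)\ot H_{-a}(N;\bF_p)$.
\end{lemma}

\begin{proof}
Suppose that this component is zero. Write $M$ and $N$ as filtered colimits of finite cell modules. The class $g$ comes from some stage, and the component vanishes at a later stage. Restricting $u$ and $v$, we may assume that $M$ and $N$ are finite.

Let $k(n)$ be the connective cover of $K(n)$. The ring maps $K(n)\leftarrow k(n)\to\bF_p$ are isomorphisms on homotopy groups in degrees of absolute value less than $2p^n-2$. So for large $n$ they induce isomorphisms
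\[
K(n)^a(M)\cong k(n)^a(M)\cong H^a(M;\bF_p),
\]
and likewise for $N$ in degree $-a$ and for $\bS_p$ in degree $0$. These are compatible with external products. Hence the value of $u\times v$ on $g$ equals the value on $g$ of a product of classes in $H^a(M;\bF_p)$ and $H^{-a}(N;\bF_p)$. That value is zero, a contradiction.
\end{proof}

\section{Scalars act polynomially}

\begin{lemma}\label{lem:poly}
Let $G\colon\Sp\to\Sp$ be sifted, $f\in\pi_0G(\bS)$, and $\epsilon\colon\pi_0G(\bS)\to\bZ$ a homomorphism. The function $\lambda\mapsto\epsilon(G(\lambda)f)$ on $\bZ$ is a polynomial with rational coefficients.
\end{lemma}

\begin{proof}
The functor $G'(Z)=G(\Sigma^{-2}\Sigma^\infty Z)$ on pointed spaces is sifted, and so is left Kan extended from finite pointed sets. Hence $G'=\colim_NG'_N$, where $G'_N$ is the left Kan extension from pointed sets with at most $N$ elements besides the base point. The functor $G'_N$ is a colimit of functors of the form $Z\mapsto M\ot\Sigma^\infty_+Z^m$ with $M$ a spectrum and $m\le N$. So its $(N+1)$-st cross effect with respect to wedge sums vanishes.

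The homotopy category of finite wedges of $2$-spheres is the category of finitely generated free abelian groups. On this category $\pi_0G'_N$ is therefore a polynomial functor of degree at most $N$ in the sense of Eilenberg and Mac Lane. In particular, $\lambda\mapsto\pi_0G'_N(\lambda)$ has vanishing $(N+1)$-st difference. For large $N$ the element $f$ lifts to the value of $\pi_0G'_N$ on the $2$-sphere, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHKN} B.~Antieau, E.~H\"ubner, D.~Kubrak and J.~Nuiten, \emph{Derived plethystic algebra}, arXiv:2610.12839.

\bibitem{BH} G.~M.~Bergman and A.~O.~Hausknecht, \emph{Cogroups and co-rings in categories of associative rings}, Math. Surveys Monogr. 45, Amer. Math. Soc., 1996.

\bibitem{BlansHeuts} M.~Blans and G.~Heuts, \emph{A characterization of the spectral Lie operad}, arXiv:2606.17313.

\bibitem{BW} J.~Borger and B.~Wieland, \emph{Plethystic algebra}, Adv. Math. 194 (2005).

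\bibitem{Bousfield} A.~K.~Bousfield, \emph{On the telescopic homotopy theory of spaces}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Carlson} M.~Carlson, \emph{Classification of plethories in characteristic zero}, arXiv:1701.01314.

\bibitem{GHK} D.~Gepner, R.~Haugseng and J.~Kock, \emph{$\infty$-Operads as analytic monads}, arXiv:1712.06469.

\bibitem{Goodwillie} T.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Lax monoidal adjunctions, two-variable fibrations and the calculus of mates}, Proc. Lond. Math. Soc. 127 (2023).

\bibitem{Heine} H.~Heine, \emph{A duality between monads and monadic morphisms}, arXiv:1712.00555.

\bibitem{Heuts} G.~Heuts, \emph{Lie algebras and $v_n$-periodic spaces}, Ann. of Math. 193 (2021).

\bibitem{HL} G.~Heuts and M.~Land, \emph{Formality of $\bE_n$-algebras and cochains on spheres}, arXiv:2407.00790.

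\bibitem{KuhnTate} N.~J.~Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. 157 (2004).

\bibitem{Kuhn} N.~J.~Kuhn, \emph{Localization of Andr\'e--Quillen--Goodwillie towers, and the periodic homology of infinite loopspaces}, Adv. Math. 201 (2006); arXiv:math/0306098.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{McCrudden} P.~McCrudden, \emph{Opmonoidal monads}, Theory Appl. Categ. 10 (2002).

\bibitem{Moerdijk} I.~Moerdijk, \emph{Monads on tensor categories}, J. Pure Appl. Algebra 168 (2002).

\bibitem{Raksit} A.~Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem{Ravenel} D.~C.~Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. 106 (1984).

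\end{thebibliography}

\end{document}
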